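\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\def\PP{\mathscr{P}}
\def\E{\mathscr{E}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\eps{\varepsilon}
\def\Sym{\mathrm{Sym}}
\def\one{\mathbf{1}}

\title[Parameters of grid-imprimitive designs]{The parameters of grid-imprimitive\\ block-transitive $2$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alavi, Amarra, Daneshkhah, Devillers and Praeger gave a criterion for the orbit of a subset of an $s$-dimensional grid to be the block set of a $2$-design, and they found examples for $s\le4$. For every $s$ we determine, up to finitely many exceptions, the side lengths and block sizes for which such a subset exists. No restriction is placed on the individual sides. If all sides are at least $5$, then one divisibility condition is necessary and sufficient. Sides $2$, $3$ and $4$ impose further conditions of Bruck--Ryser--Chowla type, which we make fully explicit for $s\le 4$. We show that the threshold $5$ is sharp and that exceptions do occur.

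\medskip\noindent
\emph{Mathematics Subject Classification:} 05B05; 05B25; 20B25; 11E12
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Delandtsheer and Doyen \cite{DD}, the number of points of a block-transitive, point-imprimitive $2$-design is bounded in terms of the block size. Cameron and Praeger \cite{CP} showed how to construct designs of this kind, including some whose points form a rectangular grid, and the rectangular case was developed in \cite{ADDP}. Alavi, Amarra, Daneshkhah, Devillers and Praeger \cite{AADDP} passed to grids of any dimension $s\ge2$. Here the point set and the group are
\[
\PP=\E_1\times\dots\times\E_s,\qquad G=\Sym(\E_1)\times\dots\times\Sym(\E_s),
\]
with $G$ acting coordinatewise and with \emph{sides} $e_i=|\E_i|\ge2$. They characterised the subsets $B$ for which $(\PP,B^G)$ is a $2$-design, and they constructed an infinite family with $s=3$ and one example with $s=4$ \cite[Theorems 1.3 and 1.4]{AADDP}. Their criterion has since been extended to posets of partitions \cite{ADP}.

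It is not hard to find \emph{some} grid of each dimension that carries a design. If $q=p^{2^{s-1}}$ with $p$ prime, then $q^2+q+1$ is a product of $s$ pairwise coprime factors greater than $1$, and a Singer cycle of $\mathrm{PG}(2,q)$ preserves the corresponding grid. Our concern is to decide \emph{which} grids and block sizes occur. The results are as follows.
\begin{enumerate}[(i)]
\item For each $s$ we give necessary and sufficient conditions for existence, valid for all but finitely many parameter sets (Theorem~\ref{t:main}).
\item We put these conditions in closed form in a range that includes all large grids with $s\le4$ (Theorem~\ref{t:explicit}).
\item We show that neither the extra conditions for small sides nor the exceptions can be dispensed with (Proposition~\ref{p:sharp}).
\end{enumerate}

\begin{definition}
A \emph{parameter set} is a tuple $(e_1,\dots,e_s;k)$ with $2\le k\le v-2$, where $v=e_1\cdots e_s$. It is \emph{realisable} if, for some $\lambda$, there is a $2$-$(v,k,\lambda)$ design on $\PP$ admitting a block-transitive subgroup of $G$. Put
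\[
D=\gcd(e_1-1,\dots,e_s-1),\qquad \mu=\frac{k(k-1)}{v-1},\qquad n=k-\mu .
\]
For $J\subseteq I=\{1,\dots,s\}$ let $\E_J=\prod_{j\in J}\E_j$, $d_J=|\E_J|$ and $c_J=v/d_J$. An \emph{integer array} is a function $x:\PP\to\Z$ with sum $k$. Its \emph{marginal} $x_J:\E_J\to\Z$ is obtained by summing over the coordinates outside $J$. The \emph{array equation} for $J$ is
\begin{equation}\tag{$\mathrm E_J$}
\sum_{\delta\in\E_J}x_J(\delta)^2=n+\mu c_J .
\end{equation}
\end{definition}

By \cite[Theorem 1.3]{AADDP}, a parameter set is realisable if and only if the indicator function of some $k$-subset $B$ satisfies $(\mathrm E_J)$ for all $J$, and then $(\PP,B^G)$ is a $2$-design. (The equations for $J=\varnothing$ and $J=I$ hold for every $k$-subset.)

\begin{theorem}\label{t:main}
Let $s\ge2$. Every realisable parameter set satisfies the following two conditions.
\begin{enumerate}
\item[\rm(C1)] $2(v-1)$ divides $k(k-1)D$.
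\item[\rm(C2)] Some integer array satisfies $(\mathrm E_J)$ for all $J$ with $\prod_{j\in J}(e_j-1)\le3$.
\end{enumerate}
Conversely, there is a constant $v_0(s)$ such that every parameter set with $v\ge v_0(s)$ that satisfies {\rm(C1)} and {\rm(C2)} is realisable.
\end{theorem}

Condition (C2) involves only the coordinates with $e_j\le4$, and it is void if there are none.

\begin{corollary}\label{c:main}
Let $s\ge2$.
\begin{enumerate}[\rm(a)]
\item If all $e_i\ge5$ and $v\ge v_0(s)$, then $(e_1,\dots,e_s;k)$ is realisable if and only if {\rm(C1)} holds. Such a grid fails to have a realisable block size if and only if $D\le2$ and $v-1$ is a prime power.
\item For any prescribed $e_1,\dots,e_{s-1}\ge2$, there are infinitely many $e_s$ for which some block size is realisable.
\end{enumerate}
\end{corollary}

We write $\nu$ for the $2$-adic valuation.

\begin{theorem}\label{t:explicit}
Assume {\rm(C1)}, and let $a$ be the number of sides equal to $2$. Suppose that $a\le2$, or that no side equals $3$ or $4$. Then {\rm(C2)} holds if and only if all of the following hold.
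\begin{enumerate}[\rm(i)]
\item If $a\ge1$, then $n=r^2$ for some integer $r$.
\item If some side is $3$, then $n=b^2+bc+c^2$ for some integers $b,c$.
\item If some side is $4$, then $3n$ is a sum of three squares of integers.
\item If $a=2$, some side is $3$, and $k\not\equiv\pm r\pmod{12}$, then $r$ has a prime divisor congruent to $7$ modulo $12$.
\item If $\nu(v)=a$ and $k$ is even, then $\nu(k)\ge a/2-1$.
\end{enumerate}
\end{theorem}

The hypothesis on the sides is automatic if $s\le4$ and $v>4^s$.

\begin{proposition}\label{p:sharp}
\begin{enumerate}[\rm(a)]
\item For each $s\ge2$ and $e\in\{2,3,4\}$, infinitely many parameter sets with $e_1=e$ and $e_2,\dots,e_s\ge5$ satisfy {\rm(C1)} but are not realisable.
\item For each $s\ge4$, some parameter set with $v\ge4^{s-2}$ satisfies {\rm(C1)} and {\rm(C2)} but is not realisable. So $v_0(s)$ cannot be chosen independently of $s$.
\end{enumerate}
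\end{proposition}

Theorem~\ref{t:main} is proved in two stages. In Section~\ref{s:int} we solve the array equations for the short sides in integers, using a theorem of Chan and Oh \cite{CO} on quadratic forms. In Section~\ref{s:blocks} we modify a random subset until it has these marginals and satisfies all the other equations exactly. Solving a design problem first over $\Z$ goes back to Graver and Jurkat \cite{GJ} and to Wilson, and the final correction is an instance of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. The character arguments are of a kind familiar from difference sets \cite{Tu}. The proof gives no numerical value for $v_0(s)$, and it leaves two questions open.

\begin{question}
\begin{enumerate}[(a)]
\item If all sides are at least $5$, is (C1) sufficient without exception?
\item Does (C2) have a closed form when $a\ge3$ and some side is $3$ or $4$?
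\end{enumerate}
\end{question}

\section{Properties of integer arrays}\label{s:prelim}

We have $k^2=n+\mu v$ and $n=k(v-k)/(v-1)$. Hence $(\mathrm E_J)$ is equivalent to
\begin{equation}\label{e:centred}
\sum_{\delta\in\E_J}\big(x_J(\delta)-k/d_J\big)^2=n(1-1/d_J).
\end{equation}

The \emph{type} of a pair of distinct points is the set of coordinates in which they agree. For $X\subseteq\PP$ and $J\subsetneq I$, let $N_J(X)$ be the number of unordered pairs in $X$ of type $J$, and let $L_J(X)=\sum_{J\subseteq K\subsetneq I}N_K(X)$. Put
\[
N_J^*=\frac\mu2\prod_{i\notin J}(e_i-1),\qquad L_J^*=\sum_{J\subseteq K\subsetneq I}N_K^*=\frac\mu2(c_J-1).
\]
If $|X|=k$, then $(\mathrm E_J)$ for the indicator function $\one_X$ says that $L_J(X)=L_J^*$. By M\"obius inversion, the whole system says that $N_J(X)=N_J^*$ for all $J\subsetneq I$, as in \cite[Theorem 4.1]{AADDP}.

\begin{lemma}\label{l:basic}
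Condition {\rm(C1)} holds if and only if all $N_J^*$ are integers. Realisability implies {\rm(C1)} and {\rm(C2)}. All three properties are invariant under $k\mapsto v-k$.
\end{lemma}

\begin{proof}
Condition (C1) says that $\mu(e_i-1)/2\in\Z$ for all $i$, which gives the first assertion, and the second follows. Replacing $k$ by $v-k$ fixes $n$ and adds $v-2k$ to $\mu$. Since $vD$ is even, (C1) is preserved. By \eqref{e:centred}, the map $x\mapsto1-x$ preserves each array equation.
\end{proof}

For $K\subseteq J$, let $\Pi_K$ be the orthogonal projection of $\Q^{\E_J}$ onto the tensor product of the zero-sum vectors in the coordinates in $K$ and the constant vectors in the other coordinates. Averaging over the coordinates outside $K$ is the operator $\sum_{K'\subseteq K}\Pi_{K'}$, so
\begin{equation}\label{e:proj}
\|y_K\|^2=\frac{d_J}{d_K}\sum_{K'\subseteq K}\|\Pi_{K'}y\|^2\qquad(y\in\Q^{\E_J}).
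\end{equation}
Suppose that each $\E_j$ is an abelian group. Call a function on $\E_J$ \emph{flat} if it has sum $k$ and all its nontrivial Fourier coefficients have absolute value $\sqrt n$. By Parseval's identity, a flat function satisfies $(\mathrm E_K)$ for all $K\subseteq J$.

To \emph{add} a function $z$ on $\E_J$ to an array $x$, we place it on a copy of $\E_J$ in $\PP$ obtained by fixing the other coordinates. This adds $z$ to $x_J$, and it leaves $x_K$ unchanged whenever $z_{J\cap K}=0$.

It is convenient to move the sides of length $2$ into the coefficients. Let $T=\{i:e_i=2\}$ and $a=|T|$. Regard $\E_T$ as an elementary abelian $2$-group, let $R=\Z[\E_T]$ be its group ring, and let $\sigma\in R$ be the sum of the group elements. The letter $\chi$ will denote a character of $\E_T$. By Fourier inversion, for any prime $p$,
\begin{equation}\label{e:inv}
z\in R\otimes\Q_p\ \text{ and }\ \chi(z)\in2^a\Z_p\text{ for all }\chi\quad\Longrightarrow\quad z\in R\otimes\Z_p .
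\end{equation}
For $J\subseteq I\setminus T$, regard $x_{T\cup J}$ as a vector $X_J\in R^{\E_J}$. Say that $J$ is \emph{solved} if $(\mathrm E_{U\cup J})$ holds for all $U\subseteq T$. By Parseval's identity and induction on $U$, this means that $\|\chi(X_J)\|^2$ equals $n$ for $\chi\ne1$ and equals $n+\mu c_J$ for $\chi=1$. In terms of the $R$-bilinear dot product, it means that
\begin{equation}\label{e:solved}
X_J\cdot X_J=t_J,\qquad\text{where } t_J=n+\mu c_{T\cup J}\,\sigma .
\end{equation}
Thus (C2) asks that $\varnothing$, and each $\{i\}$ with $e_i\in\{3,4\}$, be solved.

Finally, let $\omega=e^{2\pi\sqrt{-1}/3}$. Suppose that $e_i=3$ and that $\varnothing$ is solved. Write $X_{\{i\}}=(Y_0,Y_1,Y_2)$ and $\beta=Y_0+Y_1\omega+Y_2\omega^2\in R[\omega]$. Parseval's identity on $\Z/3$ shows that
\begin{equation}\label{e:three}
\{i\}\text{ is solved}\iff|\chi(\beta)|^2=n\text{ for all }\chi .
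\end{equation}

\section{Integer solutions of the array equations}\label{s:int}

For a lattice $\Lambda$ we write $\Lambda_p=\Lambda\otimes\Z_p$, and the \emph{norm} of a vector $w$ is $w\cdot w$. The following is the case of \cite[Theorem 4.9]{CO} in which the ground field is $\Q$.

\begin{theorem}[Chan and Oh]\label{t:CO}
Let $\Lambda$ be a positive definite lattice of rank at least $4$, let $w\in\Lambda\otimes\Q$, and let $N\in\Q$ be sufficiently large in terms of $\Lambda$ and $w$. Suppose that $N$ is the norm of a vector in $w+\Lambda_p$ for each prime $p$, and is the norm of a primitive vector of $\Lambda_p+\Z_pw$ whenever $\Lambda_p$ is anisotropic. Then $N$ is the norm of a vector in $w+\Lambda$.
\end{theorem}

\begin{corollary}\label{c:approx}
Let $\Lambda$ be a positive definite integral lattice of rank at least $4$, and let $m,h$ be positive integers. Let $N$ be an integer, large in terms of $\Lambda,m,h$, such that $p^h\nmid N$ whenever $\Lambda_p$ is anisotropic. Given $w_p\in\Lambda_p$ of norm $N$ for each prime $p$, there is $w\in\Lambda$ of norm $N$ with $w\equiv w_p\pmod{m\Lambda_p}$ for all $p$.
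\end{corollary}

\begin{proof}
Enlarge $m$ so that $p^h\mid m$ for each of the finitely many anisotropic primes. The congruences determine one of finitely many cosets $w_0+m\Lambda$. For anisotropic $p$ we have $w_p\notin m\Lambda_p$, so $w_p$ is primitive in $m\Lambda_p+\Z_pw_0$. Apply Theorem~\ref{t:CO} to this coset.
\end{proof}

Let $A_{e-1}$ be the lattice of zero-sum vectors in $\Z^e$.

\begin{lemma}\label{l:hyp}
Let $\Lambda$ be a tensor product of copies of $A_2$, $A_3$ and $A_4$, of rank at least $4$. Unless $p=3$ and every factor is $A_2$, there are $f,f'\in\Lambda_p$ with $f\cdot f=f'\cdot f'=0$ and $f\cdot f'=1$.
\end{lemma}

\begin{proof}
Modulo $p$, the bilinear form on $A_{e-1}$ has rank $e-2$ if $p\mid e$, and rank $e-1$ otherwise. So under our hypotheses the form on $\Lambda/p\Lambda$ is nondegenerate on some subspace of dimension at least $3$. The lattice $\Lambda$ is even, and by Chevalley's theorem the quadratic form $z\cdot z/2$ has a nontrivial zero in this subspace. This zero is nonsingular. Hensel's lemma therefore gives $f,u\in\Lambda_p$ with $f\cdot f=0$ and $f\cdot u=1$. Take $f'=u-\frac12(u\cdot u)f$.
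\end{proof}

\begin{proposition}\label{p:int}
There is a constant $C=C(s)$ with the following property. Suppose that {\rm(C1)} and {\rm(C2)} hold, that $F\subseteq I$ contains every $i$ with $e_i\le4$, and that $n\ge Cd_F$. Then some integer array satisfies $(\mathrm E_J)$ for all $J\subseteq F$.
\end{proposition}

\begin{proof}
Start with an array $x$ as in (C2). We modify it until every $J\subseteq F\setminus T$ is solved. Corollary~\ref{c:approx} will be applied only to triples $(\Lambda,m,h)$ from a finite list depending on $s$.

\smallskip\noindent\emph{Step 1: the sides of length $3$.}
Let $S=\{i:e_i=3\}$ and $b=|S|$. If $b\le1$, then all subsets of $S$ are already solved, so assume that $b\ge2$. Then $D\mid2$, so $\mu$ and $n$ are integers. Identify $\E_S$ with $(\Z/3)^b$, and for $j\in S$ let $\psi_j$ be the character $\delta\mapsto\omega^{\delta_j}$. Fix $i\in S$, take $Y_0,Y_1,Y_2,\beta$ as in \eqref{e:three}, and let $y=X_\varnothing=Y_0+Y_1+Y_2$.

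Choose one character $\psi$ from each conjugate pair of nontrivial characters of $\E_S$, including all the $\psi_j$. Let $Z\in3^{-b}R[\E_S]$ take the value $\beta$ at each chosen $\psi$, the value $\bar\beta$ at $\bar\psi$, and the value $y$ at the trivial character. As a function on $\E_{T\cup S}$, $Z$ is flat and has $T$-marginal $y$. If $3^b\mid k$, then $9^b$ divides $n=k(v-k)/(v-1)$. In that case $3^b$ divides every $\chi(\beta)$ and $\chi(y)$, and $Z$ is integral.

Suppose instead that $3^b\nmid k$. Then $9^b\nmid n$, and $v/k\in3\Z_3$. Hence $n=k^2(1-v/k)/(1-v)$ has a square root $r\in\Z_3$ with $r\equiv k\pmod{3^b}$. Let $g$ be the element $(1,\dots,1)$ of $\E_S$, and put
\[
Z'=Y_0+Y_1g+Y_2g^2+\frac{r-k}{2^a}\,\sigma\Big(\frac{1+g+g^2}{3}-\frac1{3^b}\sum_{\delta\in\E_S}\delta\Big)\ \in\ (R\otimes\Z_3)[\E_S].
\]
The value of $Z'$ is $y$ at the trivial character and $\beta$ at each $\psi_j$. At any other character it is $\beta$, $\bar\beta$ or $y+(r-k)\sigma/2^a$, and each $\chi$ maps the last of these to a square root of $n$. Put $Z^{(3)}=Z'$, and $Z^{(p)}=Z$ for $p\ne3$. Then $Z^{(p)}$ is $p$-integral. For each $\chi$ and $J\subseteq S$, the component $\Pi_J\chi(Z^{(p)})$ is independent of $p$ if $|J|\le1$, and it has norm $2^{|J|}n/3^b$ if $|J|\ge2$.

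For $|J|\ge2$ let $\Lambda$ be the lattice of integer vectors in the image of $\Pi_J$. It is a rescaled tensor power of $A_2$, so by Lemma~\ref{l:hyp} it is isotropic at all $p\ne3$. The vectors $w_p=3^b\Pi_J\chi(Z^{(p)})\in\Lambda_p$ all have norm $2^{|J|}3^bn$, which is not divisible by $3^{3b}$. Corollary~\ref{c:approx}, with $m=2^a3^b$, gives $w\in\Lambda$ of the same norm. Replace the component $\Pi_J\chi(Z)$ by $3^{-b}w$, and do this for all $\chi$ and all $J$ with $|J|\ge2$. The new $Z$ satisfies $\chi(Z)\equiv\chi(Z^{(p)})\pmod{2^a\Z_p}$ for all $\chi$ and $p$, so it is integral by \eqref{e:inv}. By \eqref{e:proj} it still solves every subset of $S$, and its $T$-marginal is still $y$.

In both cases, add $Z-x_{T\cup S}$ to $x$. Now every subset of $S$ is solved, and the sets $\{i\}$ with $e_i=4$ remain solved.

\smallskip\noindent\emph{Step 2: the other subsets.}
Treat the remaining sets $J\subseteq F\setminus T$ in order of increasing size. When we reach $J$, its proper subsets are solved, and none of the sets dealt with so far contains $J$. Let
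\[
\Lambda_J=\bigotimes_{j\in J}A_{e_j-1}\ \supseteq\ \Lambda=\bigotimes_{j\in J}A_{\min(e_j,5)-1}.
\]
Adding an element of $R\otimes\Lambda_J$ to $x$ leaves $X_K$ unchanged for $K\not\supseteq J$. So it suffices to solve $J$ by such additions. Write $X=X_J$.

The lattice $\Lambda_J$ has a basis of tensor products of differences of consecutive unit vectors. By a first addition we arrange that the coefficients of $\Pi_JX$ in this basis, for each element of $\E_T$, lie in $[0,1)$. Then the entries of $\chi(\Pi_JX)$ are at most $2^s$ in absolute value. Inverting \eqref{e:proj}, and using the equations for the proper subsets of $J$, we obtain
\begin{equation}\label{e:room}
\chi(t_J)-\|\chi(X)\|^2=n\prod_{j\in J}\Big(1-\frac1{e_j}\Big)-\|\chi(\Pi_JX)\|^2\ \ge\ 2^{-s}n-4^sd_F .
\end{equation}

Next we solve \eqref{e:solved} over each $\Z_p$. Every group element has square $1$, so $X\cdot X\equiv k\pmod{2R}$. Also $t_J\equiv k\pmod{2R}$: if $T=\varnothing$ then $t_J=k+\mu(c_J-1)$ and Lemma~\ref{l:basic} applies, and if $T\neq\varnothing$ then $D=1$ and $\mu$ is even. Lemma~\ref{l:hyp} applies to $\Lambda$ at every prime $p$. With $f,f'$ as in that lemma, put $z_p=\xi f+\eta f'$, where $\eta=1-X\cdot f$ and $\xi\in R\otimes\Z_p$. Then
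\[
(X+z_p)\cdot(X+z_p)=X\cdot X+2(\xi+\eta\,X\cdot f'),
\]
and we may choose $\xi$ so that this equals $t_J$.

Write $X=X'+X''$, with $X'\in R\otimes\Lambda\otimes\Q$ and $X''$ orthogonal to $\Lambda$. Then $\ell X'\in R\otimes\Lambda$, where $\ell=\det\Lambda$. For each $\chi$, the vectors $\ell\chi(X'+z_p)\in\Lambda_p$ have the common norm $\ell^2(\chi(t_J)-\|\chi(X'')\|^2)$. This rational number is $p$-integral for all $p$, and it is large by \eqref{e:room}. Corollary~\ref{c:approx}, with $m=2^a\ell$, gives $w_\chi\in\Lambda$ of this norm. Define $z$ by $\chi(z)=w_\chi/\ell-\chi(X')$ for all $\chi$. Then $\chi(z-z_p)\in2^a\Lambda_p$ for all $\chi$ and $p$, so $z\in R\otimes\Lambda$ by \eqref{e:inv}. Adding $z$ to $x$ solves $J$.
\end{proof}

\section{From integer arrays to blocks}\label{s:blocks}

In this section $s$ is fixed, and we consider a sequence of parameter sets satisfying (C1), with $k\le v/2$ and $v\to\infty$. Since $D\le\sqrt v-1$, condition (C1) gives $k^2>\sqrt v$, so $k\le v\le k^4$. Passing to a subsequence, we assume that the limits $\alpha_i=\lim(\log e_i/\log k)$ exist. Put
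\[
\alpha(J)=\sum_{j\in J}\alpha_j,\qquad F=\{i:\alpha_i=0\}.
\]
Thus $d_J=k^{\alpha(J)+o(1)}$ and $\alpha(I)\ge1$.

\begin{proposition}\label{p:blocks}
Suppose that, for each term of the sequence, some integer array $y$ satisfies $(\mathrm E_J)$ for all $J\subseteq F$. Then all but finitely many terms are realisable.
\end{proposition}

\subsection{A random starting set}
All assertions below refer to sufficiently late terms, and $p,q$ now denote points. We write $f\lesssim g$ if $f\le k^{o(1)}g$, uniformly in the points, sets and vectors involved. Choose $\theta\in(0,\frac12)$ smaller than every nonzero number of the form $\alpha(J)$ or $|\alpha(J)-1|$, and put
\[
\eps=\theta/100,\qquad \tau_J=k^{\max(0,\,1-\alpha(J))/2},\qquad \rho=(k+k^{1/2+\eps})/v .
\]
A \emph{$J$-cell} is a fibre of the projection $\PP\to\E_J$, and a \emph{colour} is an $F$-cell. There are $d_F\lesssim1$ colours.

A proper subset $J$ of $I$ is \emph{dense} if $0<\alpha(J)\le1$, and \emph{sparse} if $\alpha(J)>1$. A pair of points of sparse type is a \emph{sparse pair}, and its two points are \emph{partners}. For sparse $J$, both $N_J^*$ and $L_J^*$ are within a constant factor of $k^2/d_J\lesssim k^{1-\theta}$. Let $M_J$ be the adjacency matrix of the graph joining distinct points in the same $J$-cell. Then $2L_J(X)=\one_X^{\top}M_J\one_X$.

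\begin{lemma}\label{l:random}
There is a set $B_0\subseteq\PP$ such that $\xi=\one_{B_0}-\rho$ has the following properties.
\begin{enumerate}[\rm(a)]
\item For all $J\subseteq I$ and every $J$-cell $C$, we have $|\sum_{p\in C}\xi(p)|\lesssim\tau_J$, and hence $|B_0\cap C|\lesssim\tau_J^2$.
\item For all $J\subsetneq I$, we have $|\xi^\top M_J\xi|\lesssim k/\sqrt{d_J}$.
\item For all $J\not\subseteq F$, we have $\|\Pi_J\xi\|^2\gtrsim kd_J/v$.
\item For sparse $J$, we have $|N_J(B_0)-N_J^*|\lesssim k^\eps\sqrt{N_J^*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Include each point independently with probability $\rho$. Part (a) holds with probability $1-o(1)$ by Chernoff's bound, since there are at most $2^sk^4$ cells. In (b) the quadratic form has mean $0$ and variance at most $2\rho^2vc_J$. The projection in (c) has rank $m=\prod_{j\in J}(e_j-1)\ge2^{-s}d_J$ and constant diagonal $m/v$. So $\|\Pi_J\xi\|^2$ has mean $\rho(1-\rho)m$ and variance at most $2\rho^2m+\rho m^2/v$, and $m\to\infty$. By Chebyshev's inequality, (b) and (c) also hold with probability $1-o(1)$.

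For (d), let $K$ be sparse. We have
\[
2L_K(B_0)=\rho^2v(c_K-1)+2\rho(c_K-1)\sum_p\xi(p)+\xi^\top M_K\xi .
\]
Since $\rho^2v=\mu(1+O(k^{\eps-1/2}))$ and $L_K^*\le k$, parts (a) and (b) give $|L_K(B_0)-L_K^*|\lesssim k^\eps\sqrt{L_K^*}$. Now apply M\"obius inversion.
\end{proof}

Fix such a set $B_0$. By (a), every point has $\lesssim1$ partners in $B_0$. Call a set \emph{$\kappa$-thin} if, for all $J\subseteq I$, it has at most $\kappa\tau_J$ points in each $J$-cell.

\begin{lemma}\label{l:thin}
If $Y\subseteq B_0$ and $t$ is an integer with $0\le t\le|Y|$ and $t\lesssim k^\eps|Y|^{1/2}$, then $Y$ has a $k^{\eps+o(1)}$-thin subset of size $t$.
\end{lemma}

\begin{proof}
The expected number of points of a random $t$-subset of $Y$ in a $J$-cell $C$ is
\[
t|Y\cap C|/|Y|\lesssim k^\eps|Y\cap C|^{1/2}\lesssim k^\eps\tau_J .
\]
Apply Chernoff's bound for the hypergeometric distribution to each cell.
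\end{proof}

\subsection{Proof of Proposition~\ref{p:blocks}}
We start with $X=B_0$ and modify $X$ in six steps. Steps 1 to 4 make the colour sizes and the sparse counts exact, and install some switches. Step 5 makes the dense counts nearly exact, and Step 6 uses the switches to finish.

\smallskip\noindent\emph{Step 1: removing surplus sparse pairs.}
Let $J$ be sparse with $N_J(B_0)>N_J^*$, and let $Y$ be the set of points of $B_0$ lying in a pair of type $J$ in $B_0$. Then $|Y|\gtrsim N_J^*$. By Lemmas~\ref{l:random}(d) and~\ref{l:thin}, we may delete a $k^{\eps+o(1)}$-thin subset of $Y$ of size $\min(|Y|,\,2N_J(B_0)-2N_J^*)$. Deleting $t$ points of $Y$ destroys at least $t/2$ pairs of type $J$. So after doing this for each such $J$, we have $N_J(X)\le N_J^*$ for all sparse $J$. We have deleted $\lesssim k^{\eps+(1-\theta)/2}$ points.

\smallskip\noindent\emph{Step 2: installing switches.}
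For each dense $J$ and each $w\in\{\pm1,\pm2,\pm4,\dots\}$ with $|w|\le\tau_J$, choose $\lceil k^\eps\rceil$ ordered pairs $(p,q)$, with $p$ and $q$ of the same colour. We call these pairs \emph{switches} with label $(J,w)$, and we call their points \emph{anchors}. If $\alpha(J)=1$, give each switch a \emph{helper}: a point that forms a pair of type $J$ with $q$ if $w=1$, and with $p$ if $w=-1$. There are $\lesssim k^\eps$ anchors and helpers, while $e_i\ge k^\theta$ for $i\notin F$. So we may choose them so that no two agree in a coordinate outside $F$, except for a helper and its own anchor.

Delete from $X$ every point lying in a $K$-cell with $\alpha(K)\ge1$ that contains an anchor or a helper. This removes $\lesssim k^\eps$ points. Then insert all the helpers, and the first point $p$ of each switch. No sparse pair is created, and $X\triangle B_0$ is $k^{\eps+o(1)}$-thin.

For an anchor $u$ and a proper subset $K\not\subseteq F$ of $I$, let the \emph{shell} $S_K(u)$ be the set of points forming a pair of type $K$ with $u$. No anchor lies in a shell. We shall arrange that, for every switch $(p,q)$ with label $(J,w)$ and every such $K$,
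\begin{equation}\label{e:switch}
p\in X,\qquad q\notin X,\qquad |X\cap S_K(q)|-|X\cap S_K(p)|=\begin{cases}w&\text{if }K=J,\\0&\text{otherwise.}\end{cases}
\end{equation}
This already holds when $\alpha(K)\ge1$.

Suppose that $0<\alpha(K)<1$, so that $\tau_K\ge k^{\theta/2}$. By Lemma~\ref{l:random}(a), inclusion--exclusion and thinness, $|X\cap S_K(u)|$ differs from $\rho|S_K(u)|$ by $\lesssim k^\eps\tau_K$. The number $\rho|S_K(u)|$ is independent of $u$ and is $\gtrsim\tau_K^2$. So \eqref{e:switch} can be achieved for $K$ by deleting $\lesssim k^\eps\tau_K$ points from one of the two shells, say $S_K(u)$.

Let $Y$ consist of the points of $X\cap S_K(u)$ that agree with no other anchor in a coordinate outside $F$. Then $Y\subseteq B_0$, and $Y$ meets no other shell. The excluded points lie in $\lesssim k^\eps$ cells for sets $K\cup\{i\}$ with $i\notin F\cup K$. Each such cell contains $\lesssim k^{-\theta}\tau_K^2$ points of $B_0$, so $|Y|\gtrsim\tau_K^2$. We make the deletion from $Y$, using Lemma~\ref{l:thin}.

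After doing this for all switches and all $K$, condition \eqref{e:switch} holds, $X\triangle B_0$ is $k^{2\eps+o(1)}$-thin, and $|X\triangle B_0|\lesssim k^{2\eps+(1-\theta)/2}$.

Let $W$ be the set of points that agree with some anchor in a coordinate outside $F$. It contains all anchors and shells, and it makes up a proportion $\lesssim k^{\eps-\theta}$ of both $\PP$ and $B_0$. We leave $X\cap W$ unchanged until Step 6.

\smallskip\noindent\emph{Step 3: supplying missing sparse pairs.}
For sparse $J$, the deficit $N_J^*-N_J(X)$ is a nonnegative integer, by (C1) and Step 1. By Lemma~\ref{l:random}(d) and the bound on $|X\triangle B_0|$, the deficits sum to less than $k^{1/2-\eps}$. We insert pairs of the missing types one at a time. We require that each point of a new pair
\begin{itemize}
\item lies outside $W\cup B_0$ and has no partner in the current set $X$; and
\item lies in no $K$-cell, for any $K\subseteq I$, containing $\tau_K$ or more of the points already inserted in this step.
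\end{itemize}
The first requirement excludes $o(v)$ points, since $d_K\ge k^{1+\theta}$ for sparse $K$. The second is void if $K\subseteq F$, and otherwise it excludes a proportion at most $2k^{1/2-\eps}/(\tau_Kd_K)\lesssim k^{-\eps}$ of $\PP$. Each point of a uniformly random ordered pair of type $J$ is uniformly distributed on $\PP$, so a suitable pair exists. Inserting it raises $N_J(X)$ by $1$ and changes no other sparse count. The set of all points inserted in this step is $3$-thin.

\smallskip\noindent\emph{Step 4: correcting the colour sizes.}
By \eqref{e:centred}, every value of $y_F$ is within $\sqrt k$ of $k/d_F$. The number of points of $X$ of a given colour is within $k^{1/2+o(1)}$ of $(k+k^{1/2+\eps})/d_F$. So each colour has a positive surplus, which is $\lesssim k^{1/2+\eps}$. In each colour, $\gtrsim k$ points of $X\cap B_0$ lie outside $W$ and have no partner in $X$. We delete the surplus from these points, using Lemma~\ref{l:thin}. Now
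\begin{equation}\label{e:good}
(\one_X)_F=y_F,\qquad N_J(X)=N_J^*\ \text{ for all sparse }J,\qquad\text{and \eqref{e:switch} holds.}
\end{equation}
In particular $|X|=k$. The set $X\triangle B_0$ is still $k^{2\eps+o(1)}$-thin.

\smallskip\noindent\emph{Step 5: reducing the dense errors.}
Define vectors, indexed by the dense sets $K$, by
\[
\Delta(X)=\Big(\frac{L_K(X)-L_K^*}{\tau_K}\Big)_K,\qquad h(p)=\Big(\frac{(M_K\xi)(p)}{\tau_K}\Big)_K\quad(p\in\PP).
\]
By Lemma~\ref{l:random}(a), $\|h(p)\|\lesssim1$. Write $\one_X-k/v=\xi+\zeta$. By thinness, $\|\zeta\|_1\lesssim k^{1/2+2\eps}$ and $\|M_K\zeta\|_\infty\lesssim k^{2\eps}\tau_K$. Since $\xi+\zeta$ has sum zero,
\[
2\big(L_K(X)-L_K^*\big)=\frac nv(c_K-1)+(\xi+\zeta)^\top M_K(\xi+\zeta).
\]
With Lemma~\ref{l:random}(b), this gives $\|\Delta(X)\|\lesssim k^{1/2+4\eps}$.

Consider the following random pair $(p,q)$. Choose a colour uniformly, and then choose $p\in B_0$ and $q\notin B_0$ uniformly and independently in that colour. By Lemma~\ref{l:random}(a), the distributions of $p$ and $q$ are uniform on $B_0$ and $\PP\setminus B_0$, up to factors $1+O(k^{-1/3})$.

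\smallskip\noindent\emph{Claim.} There is $\eta\gtrsim1$ such that, for every unit vector $\mathbf u$, the random variable $Z=\mathbf u\cdot(h(p)-h(q))$ satisfies $\Pr(Z\ge\eta)\ge\eta$.

\smallskip
The sum of $M_K\xi$ over $\PP$ is $(c_K-1)\sum\xi$, and its sum over $B_0$ is $\xi^\top M_K\xi+\rho(c_K-1)\sum\xi$. By Lemma~\ref{l:random}(a) and (b), the means of $h$ over $\PP$ and over $B_0$ therefore have length $\lesssim k^{-\theta/2}$. The same holds for $\PP\setminus B_0$, which has at least $v/3$ points. Thus $|\mathbb EZ|\lesssim k^{-\theta/2}$.

Let $g=\mathbf u\cdot h$. Within a colour, the distribution of $g$ is a mixture of those of $g(p)$ and $g(q)$, so its variance is at most the conditional mean of $Z^2$. Averaging over the colours gives
\[
\mathbb EZ^2\ge\frac1v\sum_{J\not\subseteq F}\|\Pi_Jg\|^2 .
\]
Since $M_K=c_K\sum_{J\subseteq K}\Pi_J-1$, we have $\Pi_Jg=\lambda_J\Pi_J\xi$, where
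\[
\lambda_J=\sum_{K\supseteq J}\frac{u_Kc_K}{\tau_K}-\sum_K\frac{u_K}{\tau_K}
\]
and both sums are over dense $K$. Choose a dense $K$ with $|u_K|\ge2^{-s}$. As $K\ne I$, M\"obius inversion gives $u_Kc_K/\tau_K=\sum_{K\subseteq J\subseteq I}(-1)^{|J\setminus K|}\lambda_J$. So $|\lambda_J|\gtrsim c_K/\tau_K$ for some $J\supseteq K$. By Lemma~\ref{l:random}(c),
\[
\mathbb EZ^2\gtrsim\frac{c_K^2}{\tau_K^2}\cdot\frac{kd_J}{v^2}\ge\frac{k}{\tau_K^2d_K}\gtrsim1 .
\]
Since $|Z|\lesssim1$, it follows that $\mathbb E|Z|\gtrsim1$. Hence $\mathbb E\max(Z,0)=\frac12(\mathbb E|Z|+\mathbb EZ)\gtrsim1$, and the Claim follows on using $|Z|\lesssim1$ again.

\smallskip
While $\|\Delta(X)\|>k^{\eps/2}$, we exchange one point of $X$ as follows. Suppose that \eqref{e:good} holds and that at most $k^{1/2+5\eps}$ exchanges have been made, so that $|X\triangle B_0|\le k^{1/2+6\eps}$. Call a point \emph{bad} if it lies in $W\cup(X\triangle B_0)$, or has a partner in $X$, or lies in a $K$-cell with $K$ dense that contains more than $k^{-\eps}\tau_K$ points of $X\triangle B_0$.

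For each dense $K$ there are at most $k^{\alpha(K)/2+7\eps}$ such cells, and each contains a proportion $\lesssim k^{-\alpha(K)}$ of both $\PP$ and $B_0$. By \eqref{e:good}, $\lesssim k^{1-\theta}$ points of $X$ have a partner in $X$, and as in Step 3 so do $\lesssim k^{-\theta}v$ points of $\PP$. Hence the probability that $p$ or $q$ is bad is $\lesssim k^{-\eps}$. The probability that $p$ and $q$ agree in a coordinate outside $F$ is $\lesssim k^{-\theta}$. By the Claim, with $\mathbf u=\Delta(X)/\|\Delta(X)\|$, there is a pair $(p,q)$ for which neither event occurs and $Z\ge\eta$.

Here $p\in X$ and $q\notin X$. Let $X'=(X\setminus\{p\})\cup\{q\}$. Then $X'$ satisfies \eqref{e:good}. For dense $K$, the count $L_K$ changes by $(M_K\one_X)(q)-(M_K\one_X)(p)$, so
\[
\Delta(X')=\Delta(X)+h(q)-h(p)+O(k^{-\eps}).
\]
Consequently
\[
\|\Delta(X')\|^2\le\|\Delta(X)\|^2-2\big(\eta-O(k^{-\eps})\big)\|\Delta(X)\|+k^{o(1)}\le\|\Delta(X)\|^2-\eta\|\Delta(X)\| ,
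\]
and $\|\Delta\|$ falls by at least $\eta/2$. The process therefore stops after $\lesssim k^{1/2+4\eps}$ exchanges, which is within the assumed limit. We now have \eqref{e:good} and $\|\Delta(X)\|\le k^{\eps/2}$.

\smallskip\noindent\emph{Step 6: using the switches.}
Let $J$ be dense. We have $L_K(X)=L_K^*$ for sparse $K$, and $\tau_K\le\tau_J$ for $K\supseteq J$. By M\"obius inversion, the integer $N_J^*-N_J(X)$ has absolute value at most $2^sk^{\eps/2}\tau_J\le k^\eps\tau_J/2$. It is therefore the sum of the weights $w$ over some set of switches labelled with $J$: use at most $k^\eps$ switches of the largest weight of the correct sign, and write the remainder in binary.

For each switch selected in this way, for any $J$, replace $p$ by $q$. By \eqref{e:switch}, this adds $w$ to $N_J(X)$ and leaves $N_K(X)$ unchanged for all other $K\not\subseteq F$. It changes no colour size. As no anchor lies in a shell, it does not affect \eqref{e:switch} for the other switches.

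The resulting $k$-set $B$ has $N_J(B)=N_J^*$ for all proper $J\not\subseteq F$, so it satisfies $(\mathrm E_J)$ for these $J$. It satisfies $(\mathrm E_J)$ for $J\subseteq F$ because $(\one_B)_F=y_F$. \qed

\subsection{Proof of Theorem~\ref{t:main}}
Necessity is part of Lemma~\ref{l:basic}. If the converse fails for some $s$, then there is a sequence of non-realisable parameter sets satisfying (C1) and (C2), with $v\to\infty$. By Lemma~\ref{l:basic} we may take $k\le v/2$, and we pass to a subsequence as at the start of this section. For late terms, $F$ contains every $i$ with $e_i\le4$. Moreover $n\ge k/2$ and $d_F=k^{o(1)}$. So Proposition~\ref{p:int} supplies the arrays needed in Proposition~\ref{p:blocks}, and we have a contradiction. \qed

\section{Explicit conditions for small sides}

Suppose that $n=r^2$. The flat functions on $(\Z/2)^m$ are the functions
\begin{equation}\label{e:walsh}
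y(g)=2^{-m}\big(k-r+r\hat f(g)\big),\qquad\hat f(g)=\sum_{z\in(\Z/2)^m}f(z)(-1)^{z\cdot g},
\end{equation}
where $f$ takes the values $\pm1$ and $f(0)=1$. Either square root $r$ of $n$ may be used here. The next proof uses the standard quadratic bent function \cite{Ro}.

\begin{lemma}\label{l:walsh}
Suppose that $\mu$ is an even integer, $n=r^2$ with $r\in\Z$, and $1\le m\le\nu(v)$. There is an integer-valued flat function on $(\Z/2)^m$ if and only if we do not have both $\nu(v)=m$ and $1\le\nu(k)<m/2-1$.
\end{lemma}

\begin{proof}
If $2^m\mid k-r$ for one choice of the sign of $r$, take $f=1$. Put $t=\nu(v)$, and recall that $(k-r)(k+r)=\mu v$. If $k$ is odd, then one of $k\pm r$ is $2$ modulo $4$, so $2^t$ divides the other. If $\nu(k)\ge t$, then $4^t\mid n$, so $2^t\mid k-r$.

Now let $1\le\nu(k)<t$. The formulas for $n$ and $\mu$ give $\nu(r)=\nu(\mu)=\nu(k)$. So one of $k\pm r$ has valuation $\nu(k)+1$, and the other has larger valuation, necessarily $t-1$. Choose the sign so that $\nu(k-r)=t-1$. We are done unless $t=m$.

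If $t=m$, then $y$ is integral exactly when every $\hat f(g)$ has valuation $j=m-1-\nu(k)$, and $j\ge2$. Since $\sum_g\hat f(g)^2=4^m$, this forces $2j\le m$, that is, $\nu(k)\ge m/2-1$. Conversely, if $2j\le m$, take $f=(-1)^\varphi$ with
\[
\varphi(z)=z_1z_2+\dots+z_{2j-3}z_{2j-2}+z_{2j-1}z_{2j}\cdots z_m .
\]
Then $\hat f(g)$ is a product of $j$ factors, one for each monomial, and each factor is $2$ modulo $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
For $J=\{i\}$, equation $(\mathrm E_J)$ says that the squared absolute values of the nontrivial Fourier coefficients of $x_J$ sum to $(e_i-1)n$. Using the groups $\Z/2$, $\Z/3$ and $(\Z/2)^2$, we see that (i), (ii) and (iii) are necessary. Assume them from now on.

Condition (C2) holds if and only if there is $y\in R$, with coefficient sum $k$ and solving $\varnothing$, that has a \emph{lift} for each $i$ with $e_i\in\{3,4\}$. By a lift we mean an integer function on $\E_{T\cup\{i\}}$ that solves $\{i\}$ and has $T$-marginal $y$. Indeed, given lifts, start from an array with $T$-marginal $y$ and, for each $i$ in turn, add the difference between the lift and the current marginal.

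If $e_i=3$, then by \eqref{e:three} a lift exists if and only if some $\beta\in R[\omega]$ satisfies
\begin{equation}\label{e:beta}
|\chi(\beta)|^2=n\quad\text{and}\quad\chi(\beta)\equiv\chi(y)\pmod{\sqrt{-3}}\qquad\text{for all }\chi .
\end{equation}
The congruences say that $Y_0+Y_1+Y_2\equiv y\pmod{3R}$, and equality is then reached by adding the same element to each $Y_l$. Note also that here $\mu\in\Z$, so $k^2\equiv n\pmod3$.

\smallskip\noindent\emph{Case $a=0$.}
Here $y=k$, and (iv) and (v) are void. For a side $3$, take $\beta$ of norm $n$; one of $\pm\beta$ satisfies \eqref{e:beta}. For a side $4$ we follow Cauchy. The number $N=n+\mu v/4$ is an integer congruent to $k$ modulo $2$, by Lemma~\ref{l:basic}, and $4N-k^2=3n=b_1^2+b_2^2+b_3^2$. Reducing modulo $4$ shows that each $b_l\equiv k\pmod2$. We may assume that $4\mid k+b_1+b_2+b_3$: for odd $k$ change the sign of $b_1$ if necessary, and for even $k$ this follows because $N$ is even. The four integers $(k\pm b_1\pm b_2\pm b_3)/4$ with an even number of minus signs form a lift.

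\smallskip\noindent\emph{Case $a\ge1$.}
Now $\mu$ is even, and $y$ solves $\varnothing$ exactly when it is flat. If no side is $3$ or $4$, the result is Lemma~\ref{l:walsh} with $m=a$. So let $a\le2$, in which case (v) is void. Apply Lemma~\ref{l:walsh} with $m=a+2$ if some side is $4$, and with $m=a$ otherwise. As $m\le4$, this gives a flat $y$ with a lift for every side $4$. It remains to show that, for a side $3$ and any flat $y\in R$, condition \eqref{e:beta} is solvable if and only if (iv) holds.

Elements $\beta_\chi\in\Z[\omega]$ are the character values of an element of $R[\omega]$ if and only if they are congruent to one another modulo $2$ and, when $a=2$, have sum divisible by $4$. Choose $b_\chi\in\{\pm r\}$ with $b_\chi\equiv\chi(y)\pmod3$. These values will do if $a=1$ or $r$ is even. If $3\mid r$, they will do after changing one sign if necessary. In these cases (iv) is void, since for $a=2$ we have $k\equiv\pm r$ modulo $4$ and modulo $3$.

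So let $a=2$ and $\gcd(r,6)=1$. Then $b_\chi=\chi(y)$ for $\chi\ne1$, and hence $\sum b_\chi\equiv b_1-k\pmod4$. This is $0$ if $k\equiv\pm r\pmod{12}$, and then we are done. Otherwise it is $2$.

By unique factorisation, the possible values in \eqref{e:beta} are $\beta_\chi=b_\chi u_\chi$, where $u_\chi$ is a product of a power of $\omega$ and quotients $\pi/\bar\pi$ for which $\pi\bar\pi$ is a prime $\ell\equiv1\pmod3$ dividing $r$. Since $\pi^3\equiv1\pmod2$, we have $(\pi/\bar\pi)^3=\pi^6/\ell^3\equiv\ell\pmod4$. So modulo $4$, the quotient $\pi/\bar\pi$ is a power of $\omega$ if $\ell\equiv1\pmod{12}$, and is minus a power of $\omega$ if $\ell\equiv7\pmod{12}$.

If no prime of the second kind divides $r$, then the congruences modulo $2$ force all $u_\chi$ to be congruent modulo $4$ to the same power of $\omega$. Then $4\nmid\sum\beta_\chi$, and there is no solution. If such a prime divides $r$, take $u_1=\omega^j\pi/\bar\pi\equiv-1\pmod4$ and $u_\chi=1$ for $\chi\ne1$. This gives a solution.
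\end{proof}

\section{Some infinite families of examples}

\begin{proof}[Proof of Corollary~\ref{c:main}]
(a) The first statement is immediate from Theorem~\ref{t:main}. Note that $D\mid v-1$. If $D\ge3$, then $k=2(v-1)/D$ satisfies (C1). If $D=1$, then $v$ is even. So for $D\le2$, condition (C1) says that $v-1$ divides $k(k-1)$. By the Chinese Remainder Theorem, this has a solution with $2\le k\le v-2$ if and only if $v-1$ is not a prime power.

(b) Let $d=e_1\cdots e_{s-1}$, let $r$ be a large multiple of $d$, and take $e_s=4r^2/d$ and $k=2r^2+r$. Then $\mu=r^2+r$ is even, so (C1) holds, and $n=r^2$. The function on $\E_1\times\dots\times\E_{s-1}$ that equals $2r^2/d+r$ at one point and $2r^2/d$ elsewhere is flat. As $e_s\ge5$, this gives (C2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
(a) For $e\in\{2,4\}$, take $k\equiv22\pmod{32}$ and $v=\binom k2+1$. Then $8\mid v$ and $\mu=2$, so (C1) holds for any grid on $v$ points. Here $n=k-2\equiv20\pmod{32}$ is not a square, and $3n$ has the form $4(8j+7)$, so it is not a sum of three squares.

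For $e=3$, take $k\equiv11\pmod{12}$ and $v=k^2-k+1$. Then $3\mid v$ and $\mu=1$. Since $v$ is odd, $D$ is even and (C1) holds. Here $n=k-1\equiv2\pmod4$ is not of the form $b^2+bc+c^2$.

In each case $v$ is a quadratic polynomial in $k$, so it has roots modulo infinitely many primes. Choose distinct such primes $e_2,\dots,e_{s-1}\ge5$. By the Chinese Remainder Theorem, for infinitely many $k$ in the given class we have $v=e\,e_2\cdots e_s$ with $e_s\ge5$. These parameter sets violate (i), (ii) or (iii) of Theorem~\ref{t:explicit}.

(b) Let $a=s-1\ge3$. By Hensel's lemma there is an odd $u$ with $0<u<2^a$ and $2^a\mid u^2+u+2$. Necessarily $5\le u\le2^a-3$. Put
\[
k=u^2+2,\qquad v=\binom k2+1=\tfrac12(u^2+u+2)(u^2-u+2),
\]
and take $e_1=\dots=e_a=2$ and $e_s=v/2^a$. Then $e_s\ge11$ and $v\ge4^{a-1}$. Also $\mu=2$ and $n=u^2$, so (C1) holds. As $k$ is odd, (C2) holds by Lemma~\ref{l:walsh}.

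Suppose that a block exists. Its $T$-marginal $y$ is flat, so it is given by \eqref{e:walsh} with $m=a$ and $r=-u$. Since $2^a\mid k+u$ and $u$ is odd, every $\hat f(g)$ is divisible by $2^a$. These numbers have absolute value at most $2^a$ and sum to $2^a$, so one of them equals $2^a$. For this $g$,
\[
y(g)=2^{-a}(u^2+u+2)-u<0,
\]
which is impossible.
\end{proof}

\end{document}
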